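\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lv}{\mathcal L}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Convexity of the complement of a submanifold\\ with ample normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
We show that the Hartshorne--Schneider conjecture cannot be repaired by any bound depending only on the codimension: for every $q$, some codimension two submanifold of a projective manifold has ample normal bundle and a complement that is not $q$-convex. In the other direction, if the submanifold has dimension $n$, codimension $r$ and ample normal bundle, then its complement is always $(n+r-\lceil n/r\rceil)$-convex with corners. This bound is optimal for $2\le n\le r+1$. The counterexamples rest on duality of convex Finsler metrics.
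\end{abstract}

\section{Introduction}

Let $Z$ be a compact complex manifold, and let $Y\subset Z$ be a closed connected complex submanifold of dimension $n\ge1$ and codimension $r\ge1$. A smooth function on a manifold of dimension $d$ is $q$-convex if its Levi form has at least $d-q+1$ positive eigenvalues everywhere. A function is $q$-convex with corners if it is locally the maximum of finitely many $q$-convex functions. We call $Z\setminus Y$ $q$-convex, or $q$-convex with corners, if it has a continuous exhaustion of that kind outside a compact set.

Hartshorne and Schneider conjectured that $Z\setminus Y$ is $r$-convex whenever the normal bundle of $Y$ is ample (see \cite{Sch} and \cite[Conjecture 4.1]{Dem}). The conclusion holds if the normal bundle is Griffiths positive \cite{Sch}, or ample and globally generated \cite{Som} (see also \cite{Bar,Fri}). For projective $Z$, ampleness alone gives the expected finiteness of algebraic coherent cohomology in degrees at least $r$ \cite[Chapter III]{Har}.

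Recently, Du and Xie \cite{DX} found an ample bundle with no Griffiths positive metric (see also \cite{OAI}). Liu and Wan \cite{LW} then disproved the Hartshorne--Schneider conjecture. In their examples $n=r=2$, and the complement is $3$-convex but not $2$-convex, so the prediction is off by one. Two questions remain:
\begin{align*}
&(1)\ \text{Does the conjecture become true if $r$ is replaced by a larger function of $r$?}\\
&(2)\ \text{How much convexity does an ample normal bundle guarantee, given $n$ and $r$?}
\end{align*}
In this paper we answer the first question in the negative. We answer the second completely when $2\le n\le r$, and we give bounds from both sides for all $n,r\ge2$.

We begin with large codimension. Throughout, $P(E)$ is the bundle of lines in $E$. Every bundle $E\to Y$ occurs as a normal bundle, namely that of $Y=P(O)$ in $Z=P(E\oplus O)$. This $Z$ is projective when $Y$ is.

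\begin{theorem}\label{thm1}
Assume $2\le n\le r$. There is an ample bundle $E$ of rank $r$ on $Y=(\PP^1)^n$ with the following property. If $Y$ is embedded in a compact complex manifold $Z$ with normal bundle $E$, then $Z\setminus Y$ is not $(n+r-2)$-convex with corners.
\end{theorem}

Our starting point is the method of Wu \cite{Wu}, who proves positivity of a bundle by finding a fiberwise convex plurisubharmonic Finsler metric on its dual. The underlying duality goes back to Sommese \cite{Som} and Demailly \cite{Dem}. We run it backwards and count eigenvalues. An $(r+b)$-convex exhaustion of $Z\setminus Y$ yields a convex, possibly degenerate, Finsler metric on $E^*$ whose logarithm has at most $b$ negative Levi eigenvalues in a weak sense. The absence of such a metric survives small deformations. It is therefore enough to check it on a split bundle that has ample deformations. This deformation strategy is due to Du and Xie \cite{DX}. For $b=0$, Liu and Wan \cite{LW} already pass from an exhaustion to a dual norm and exclude such norms near split bundles. Their exclusion is an integral inequality which is linear in the Levi form. For $b>0$ the condition is not preserved by sums, and we use the maximum principle instead.

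The next theorem settles question (1). Its proof lowers the rank of the bundles in Theorem \ref{thm1} by passing to Grassmann bundles.

\begin{theorem}\label{thm2}
Assume $2\le r\le n$. There are a projective manifold $Y$ of dimension $n$ and an ample bundle $E$ of rank $r$ on $Y$ with the following property. If $Y$ is embedded in a compact complex manifold $Z$ with normal bundle $E$, then $Z\setminus Y$ is not $q$-convex with corners for
\[
q=2r-2+\Big\lfloor\frac{n-r}{r+1}\Big\rfloor .
\]
\end{theorem}

The conjecture asks for $n+1$ positive eigenvalues, and Theorem \ref{thm2} shows that a fixed proportion of them can be lost. A fixed proportion always survives.

\begin{theorem}\label{thm3}
If the normal bundle of $Y$ is ample, then $Z\setminus Y$ is $(n+r-\lceil n/r\rceil)$-convex with corners. It is also $(n+r-1)$-convex.
\end{theorem}

The second assertion is a quick consequence of a theorem of Li, Zhang and Zhang \cite{LZZ}; mean curvature is used in the same way in \cite{LW}. We know of no earlier result like the first assertion under ampleness alone. In its proof, Perron's method produces either the exhaustion or a singular metric on $O_{P(E)}(1)$ with few negative directions. We exclude the latter by the smoothing theorem of Diederich and Forn\ae ss \cite{DF} and the theory of Andreotti and Grauert \cite{AG}.

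Let $q(n,r)$ be the least $q$ such that $Z\setminus Y$ is $q$-convex for all pairs as above with ample normal bundle. Define $q_c(n,r)\le q(n,r)$ in the same way, allowing corners. The three theorems combine as follows.

\begin{corollary}\label{cor}
Let $n,r\ge2$.
\begin{enumerate}
\item If $n\le r$, then $q(n,r)=q_c(n,r)=n+r-1$.
\item If $n\ge r$, then
\[
2r-1+\Big\lfloor\frac{n-r}{r+1}\Big\rfloor\le q_c(n,r)\le n+r-\Big\lceil\frac nr\Big\rceil .
\]
In particular $q_c(r+1,r)=2r-1$, and $\lfloor (n+7)/3\rfloor\le q_c(n,2)\le\lfloor (n+4)/2\rfloor$.
\end{enumerate}
\end{corollary}

Apart from $q_c(5,2)=4$, we do not determine $q_c(n,r)$ exactly for $n\ge r+2$. Nor do we know whether the corners in Theorem \ref{thm3} can be removed when $n>r\ge2$.

Section \ref{prelim} collects the tools. Theorem \ref{thm1} is proved in Section \ref{sec1}, in a form general enough that Theorem \ref{thm2} follows in Section \ref{sec2}. Section \ref{sec3} contains the proof of Theorem \ref{thm3}, and Section \ref{secex} gives two examples.

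\section{Preliminaries}\label{prelim}

We write $\Lv\psi$ for the Levi form of $\psi$. For ample, nef and $\mathbb Q$-twisted bundles we refer to \cite[Chapter 6]{Laz}. We will use Bloch--Gieseker covers \cite[Theorem 4.1.10]{Laz}: given a line bundle $H$ on a projective manifold $Y$ and $m\ge1$, there are a projective manifold $Y'$, a finite surjective map $f:Y'\to Y$ and a line bundle $M$ with $M^m\simeq f^*H$.

\subsection{Partially plurisubharmonic functions}

Let $b\ge0$ be an integer. Let $u$ be an upper semicontinuous function on a complex manifold, with values in $[-\infty,\infty)$. We say that $u$ is \emph{$b$-psh} if the following holds: whenever $\psi$ is smooth near $p$ and $u-\psi$ has a finite local maximum at $p$, the form $\Lv\psi(p)$ has at most $b$ negative eigenvalues. It suffices to test strict maxima, since one can add $\varepsilon|z-p|^2$ to $\psi$.

Given upper semicontinuous functions $u_j$ that are locally uniformly bounded above, their \emph{upper limit} is the upper semicontinuous function
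\[
u(p)=\limsup_{j\to\infty,\ p'\to p}u_j(p').
\]
We recall a standard fact about viscosity solutions \cite{CIL}. If $u-\psi$ has a finite strict local maximum at $p$, then along a subsequence
\begin{equation}\label{stab}
u_j-\psi\text{ has a local maximum at some }p_j,\qquad p_j\to p,\qquad u_j(p_j)\to u(p).
\end{equation}
Indeed, choose a subsequence and points $p_j'\to p$ with $u_j(p_j')\to u(p)$. Let $p_j$ maximize $u_j-\psi$ on a small closed ball around $p$. Every limit point of $(p_j)$ maximizes $u-\psi$ on the ball, so it equals $p$, and (\ref{stab}) follows.

\begin{lemma}\label{ops}
The class of $b$-psh functions is preserved by
\begin{enumerate}
\item upper limits;
\item restriction to complex submanifolds;
\item the operation $f_*u(p)=\max_{f^{-1}(p)}u$, where $f$ is a finite surjective holomorphic map between manifolds of the same dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
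In each case, suppose that the new function minus $\psi$ has a finite strict local maximum at $p$, and that $\Lv\psi(p)$ is negative definite on a subspace $T$ of dimension $b+1$. In local coordinates, $\Lv\psi$ is negative definite on $T$ at all nearby points. In case 1, this contradicts (\ref{stab}).

In case 2, take coordinates $(z,z')$ in which the submanifold is $z'=0$. By upper semicontinuity, the maximum points of $u-\psi(z)-j|z'|^2$ on a small closed polydisc tend to $p$ as $j\to\infty$. The Levi form of $\psi+j|z'|^2$ is still negative definite on $T$, a contradiction.

In case 3, choose $p'\in f^{-1}(p)$ with $u(p')=f_*u(p)$, and coordinates $z'$ centered at $p'$. As $f$ is finite, $u-\psi\circ f$ has a strict local maximum at $p'$. For small $\delta>0$, the function $u-(\psi\circ f-\delta|z'|^2)$ therefore has a finite local maximum close to $p'$. There the Levi form of $\psi\circ f-\delta|z'|^2$ is negative definite on $(df)^{-1}T$. This space has dimension at least $b+1$, a contradiction.
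\end{proof}

\subsection{Finsler seminorms}

A \emph{$b$-psh seminorm} on a holomorphic vector bundle $S$ is an upper semicontinuous function $F:S\to[0,\infty)$ that is a seminorm on every fiber and has $b$-psh logarithm on the total space. We call it nonzero if it does not vanish identically.

Suppose that in a local trivialization the $F_j$ are $b$-psh seminorms with $F_j(x,\xi)\le C|\xi|$. By the triangle inequality they are uniformly Lipschitz in $\xi$. Their upper limit is thus
\begin{equation}\label{limit}
F(x,\xi)=\limsup_{j\to\infty,\ x'\to x}F_j(x',\xi).
\end{equation}
This is a seminorm in $\xi$, so $F$ is a $b$-psh seminorm by Lemma \ref{ops}.

\begin{lemma}\label{closed}
Let $\mathcal Y\to T$ be a proper holomorphic submersion with fibers $Y_t$, and let $\mathcal S$ be a vector bundle on $\mathcal Y$. The set of $t$ for which $\mathcal S|_{Y_t}$ carries a nonzero $b$-psh seminorm is closed.
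\end{lemma}

\begin{proof}
Let $t_j\to t_0$, and let $F_j$ be such a seminorm over $Y_{t_j}$. Fix a Hermitian metric on $\mathcal S$, and scale $F_j$ so that its maximum on unit vectors is $1$. Extend $F_j$ by zero to $\mathcal S$, and let $F$ be the upper limit, restricted to $\mathcal S|_{Y_{t_0}}$. In local product charts $F$ is given by (\ref{limit}), so it is a $b$-psh seminorm. By properness it equals $1$ at some unit vector.
\end{proof}

\begin{lemma}\label{twist}
Let $G$ be a nef bundle on a projective manifold $Y$, and assume $G^*$ has no nonzero $b$-psh seminorm. Then there are a projective manifold $Y'$, a finite surjective map $f:Y'\to Y$ and a line bundle $M$ such that $E=f^*G\otimes M$ is ample and $E^*$ has no nonzero $b$-psh seminorm.
\end{lemma}

\begin{proof}
Fix an ample Hermitian line bundle $H$ on $Y$. For each $j$ take a cover $f_j:Y_j\to Y$ with $M_j^j\simeq f_j^*H$, and give $M_j$ the induced metric. The bundle $f_j^*G\otimes M_j$ is ample. Suppose that for every $j$ its dual has a nonzero $b$-psh seminorm $F_j$. For $\xi\in G_y^*$ put
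\[
\tilde F_j(y,\xi)=\max\{F_j(y',\xi\otimes e):\ f_j(y')=y,\ e\in (M_j^*)_{y'},\ |e|=1\}.
\]
Scale $F_j$ so that $\tilde F_j$ has maximum $1$ on the unit vectors of a fixed metric on $G^*$.

Let $\sigma$ be a local holomorphic frame of $H^*$. Locally on $Y_j$ there is a holomorphic frame $e$ of $M_j^*$ with $e^j=f_j^*\sigma$, unique up to a root of unity. So $\log F_j(y',\xi\otimes e)$ is a well defined $b$-psh function of $(y',\xi)$. By part 3 of Lemma \ref{ops}, $|\sigma|^{1/j}\tilde F_j$ is a $b$-psh seminorm. Since $|\sigma|^{1/j}\to1$ locally uniformly, the upper limit of $\tilde F_j$ is a $b$-psh seminorm on $G^*$. It is nonzero by compactness, contrary to the assumption.
\end{proof}

\subsection{Duality}

\begin{lemma}\label{dual}
Let $E$ be the normal bundle of $Y$ in $Z$, and let $0\le b\le n-1$. If $Z\setminus Y$ is $(r+b)$-convex with corners, then $E^*$ carries a nonzero $b$-psh seminorm.
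\end{lemma}

\begin{proof}
Let $\varphi$ be the exhaustion. The sets $K_j=Y\cup\{\varphi\ge j\}$ are compact neighborhoods of $Y$ that shrink to $Y$. Fix a Riemannian metric on $Z$ and put $\delta_j=\max_{K_j}\operatorname{dist}(\cdot,Y)$, so that $0<\delta_j\to0$. Take a small product chart $(x,v)\in\C^n\times\C^r$ with $Y=\{v=0\}$. For large $j$ define
\begin{equation}\label{polar}
F_j(x,\xi)=\delta_j^{-1}\max\{|\xi\cdot v|:\ (x,v)\in K_j\},\qquad \xi\in\C^r.
\end{equation}
This function is upper semicontinuous, is a norm in $\xi$, and is at most $C|\xi|$ with $C$ independent of $j$.

We claim that $\log F_j$ is $b$-psh. If not, there is a smooth $\psi\ge\log F_j$ near some point $(x_0,\xi_0)$, with equality at that point, whose Levi form there is negative definite on a space $T_2$ of dimension $b+1$. Let $v_0\ne0$ attain the maximum in (\ref{polar}). Near $(x_0,v_0)$ choose a smooth $\varphi_1\le\varphi$, equal to $\varphi$ at this point, whose Levi form there is positive definite on a space $T_1$ of dimension $n-b+1$. Near $p=(x_0,v_0,\xi_0)$ set
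\[
\alpha=\varphi_1(x,v)-\varphi_1(x_0,v_0),\qquad
\chi=\log|\xi\cdot v|-\log\delta_j-\psi(x,\xi).
\]
Both functions vanish at $p$, and scaling $v$ shows that $d\chi(p)\ne0$. If $\alpha\ge0$, then $(x,v)\in K_j$, and so $\chi\le0$. Hence $\alpha\le0$ on $\{\chi\ge0\}$ near $p$.

It follows that $d\alpha(p)=-\lambda\,d\chi(p)$ for some $\lambda\ge0$. The function $\alpha+\lambda\chi$ is critical at $p$ and nonpositive on the hypersurface $\chi=0$. Its Levi form at $p$, which is $\Lv\varphi_1-\lambda\Lv\psi$, is therefore nonpositive on a complex hyperplane. If $\lambda=0$, this contradicts $\dim T_1\ge2$. If $\lambda>0$, the same form is positive definite on
\[
\{(\dot x,\dot v,\dot\xi):\ (\dot x,\dot v)\in T_1,\ (\dot x,\dot\xi)\in T_2\}.
\]
This space has dimension at least $(n-b+1)+(b+1)-n=2$, again a contradiction. The claim is proved.

Let $F$ be the upper limit of $F_j$. By (\ref{limit}) it is a $b$-psh seminorm, and $F(x,\xi)=\max_{v\in K_x}|\xi\cdot v|$. Here $K$ is the set of limit points of sequences $(x_j,v_j/\delta_j)$ with $(x_j,v_j)\in K_j$. A change of chart has the form $x'=g(x)+O(|v|)$, $v'=a(x)v+O(|v|^2)$, where $a$ is the transition matrix of $E$. Thus $K$ is a well defined subset of $E$, and $F$ is well defined on $E^*$. Points of $K_j$ at distance $\delta_j$ from $Y$ give a nonzero vector in $K$, so $F$ is nonzero.
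\end{proof}

\subsection{Smoothing and vanishing}\label{cited}

The two facts below are needed only for Theorem \ref{thm3}.

\noindent\textbf{(A)} \emph{Let $1\le k\le d$, and let $u$ be $(k-1)$-psh near a closed ball in $\C^d$. On the open ball, $u$ is a decreasing limit of smooth functions with at least $\lfloor d/k\rfloor$ positive Levi eigenvalues.}

Indeed, by part 2 of Lemma \ref{ops}, $u$ minus a smooth plurisuperharmonic function obeys the maximum principle on every affine $k$-plane. So $u$ is $(k-1)$-plurisubharmonic in the classical sense used in \cite{Slo,Bun}. By S\l odkowski \cite{Slo}, it is a decreasing limit of continuous functions $v_j$ of the same kind. By Bungart \cite{Bun}, the continuous strictly $(k-1)$-plurisubharmonic function $v_j+2^{-j}(1+|z|^2)$ is a uniform limit of $k$-convex functions with corners. By Diederich and Forn\ae ss \cite{DF}, each of those is a uniform limit of smooth $(d-\lfloor d/k\rfloor+1)$-convex functions. Approximating within $2^{-j-3}$ gives a decreasing sequence.

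\noindent\textbf{(B)} \emph{Let $D$ be a complex manifold with a smooth exhaustion $\Psi$ whose Levi form has at least $r+1$ positive eigenvalues everywhere. Then $H^i_c(D,O)=0$ for $i\le r$, and $H_c^{r+1}(\{\Psi<c\},O)\to H_c^{r+1}(D,O)$ is injective for every $c$.}

This is the Serre dual of the theorems of Andreotti and Grauert \cite{AG}. With $q=\dim D-r$, those theorems say that the cohomology of the canonical sheaf vanishes in degrees at least $q$ on $D$ and on $\{\Psi<c\}$, and that restriction has dense image in degree $q-1$.

\section{Proof of Theorem \ref{thm1}}\label{sec1}

Fix integers $\ell,\rho$ with $2\le\ell\le\rho$ and $2\le r\le\rho$. Theorem \ref{thm1} needs only $\rho=r$; the general case serves Theorem \ref{thm2}. Let $X=(\PP^1)^\ell$. Let $H_i$ be the pull-back of $O(1)$ from the $i$-th factor, and put $H=H_1\otimes\cdots\otimes H_\ell$. Set $a=\ell+\rho$ and $\nu=\ell a+\rho$. For $m\ge1$, let $T_m$ be the set of fiberwise injective homomorphisms
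\[
t=(t_1,\dots,t_\ell):\ \bigoplus_{i=1}^\ell (H_i^{-m})^{\oplus a}\longrightarrow O_X^{\oplus\nu}.
\]
It is Zariski open in a vector space. It parametrizes the bundles $V_t=\operatorname{coker}(t)\otimes H^{-1}$, which have rank $\rho$.

\begin{lemma}\label{family}
For large $m$, the bundle $V_t$ is ample for a dense set of $t\in T_m$. Moreover, there is $t_0\in T_m$ with $V_{t_0}^*=L_1\oplus\cdots\oplus L_\rho$, where each $L_j\otimes H^{-1}$ is a line bundle pulled back from a single factor of $X$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_1+\cdots+\rho_\ell$ with $\rho_i\ge1$. On $\PP^1$, the bidiagonal matrix with entries $z_0^m,z_1^m$ embeds $O(-m)^{\oplus a}$ as a subbundle of $O^{\oplus(a+1)}\subset O^{\oplus(a+\rho_i)}$. The quotient is a sum of line bundles. The direct sum of these embeddings over the $\ell$ factors is the required $t_0$. In particular, every $T_m$ is nonempty.

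For $t\in T_1$ put $C=\operatorname{coker}(t)$. The inclusion $C^*\subset O^{\oplus\nu}$ gives a map $P(C^*)\to\PP^{\nu-1}$, whose fiber over $[\xi]$ is
\[
\prod_{i=1}^\ell\{x_i\in\PP^1:\ \xi\circ t_i(x_i)=0\}.
\]
If this fiber is infinite, then $\xi\circ t_i\equiv0$ for some $i$, and $\xi\circ t_j(x_j)=0$ for some points $x_j$, $j\ne i$. For fixed $\xi$ and $x_j$, these are $2a+(\ell-1)a$ independent linear conditions on $t$. The data $([\xi],(x_j)_{j\ne i})$ depend on only $\nu+\ell-2<(\ell+1)a$ parameters. So for general $t$ the map is finite, and $C$ is ample.

We now use Gieseker's pull-back device \cite{Gie}. For large $m$, the $\mathbb Q$-twist $C\langle-H/m\rangle$ is ample. Let $\mu_m:X\to X$ raise all homogeneous coordinates to the $m$-th power. Then $\mu_m^*t\in T_m$, and $V_{\mu_m^*t}=\mu_m^*C\otimes H^{-1}$ is ample. Ampleness is Zariski open in families \cite[Theorem 1.2.17]{Laz}, so it holds on a dense subset of $T_m$.
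\end{proof}

Fix such an $m$. Let $Y_t=\Gr(r,V_t^*)$ be the bundle of $r$-dimensional subspaces $\Pi$ of the fibers of $V_t^*$, and let $S_t$ be its tautological bundle of rank $r$. We write points of $S_t$ as $(\Pi,\xi)$ with $\xi\in\Pi$. Note that
\begin{equation}\label{dim}
\dim Y_t=\ell+r(\rho-r).
\end{equation}

\begin{lemma}\label{split}
The bundle $S_{t_0}$ has no nonzero $(\ell-2)$-psh seminorm.
\end{lemma}

\begin{proof}
Suppose $F$ is one. For $I\subset\{1,\dots,\rho\}$ write $L_I=\bigoplus_{j\in I}L_j$. Choose a minimal $I$ such that $F(\Pi_0,\xi_0)>0$ for some $\Pi_0$ and some $\xi_0\in\Pi_0\cap L_I$. Put $s=|I|\ge1$. For every $\Pi$ we then have
\begin{equation}\label{star}
\dim(\Pi\cap L_I)\ge2\quad\Longrightarrow\quad F(\Pi,\cdot)=0\text{ on }\Pi\cap L_I.
\end{equation}
Indeed, two of the coordinates of $L_I$ are linearly independent on $\Pi\cap L_I$. Their kernels in $\Pi\cap L_I$ span this space, and $F$ vanishes on both by minimality of $I$. The triangle inequality gives (\ref{star}).

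Let $x_0\in X$ be the point below $\Pi_0$. Let $D\subset X$ be the submanifold through $x_0$ obtained by freezing the factors from which the bundles $L_j\otimes H^{-1}$, $j\in I$, are pulled back. Then $\dim D\ge\ell-s$ and $L_I|_D\simeq H|_D^{\oplus s}$. So we can write $L_I|_D=\Lambda\oplus\Lambda'$ with $\Lambda\simeq H|_D$ and $\xi_0\in\Lambda$. Give $\Lambda$ a positively curved metric.

Let $\mathcal G\subset Y_{t_0}$ be the compact submanifold of those $\Pi$ that lie over $D$ and contain $\Lambda$. Let $\mathcal G^\circ$ be its open subset where $\Pi\cap L_I=\Lambda$. A point of $\mathcal G^\circ$ is the sum of $\Lambda$ and the graph of a linear map $A:\Pi'\to\Lambda'$, where $\Pi'\subset L_{I^c}$ has dimension $r-1$. Thus $\mathcal G^\circ$ is the total space of a vector bundle of rank $(r-1)(s-1)$ over $\Gr(r-1,L_{I^c}|_D)$. Fix a Hermitian metric $|A|^2$ on this bundle.

For $\Pi\in\mathcal G$ put $u(\Pi)=\log F(\Pi,\xi)$, where $\xi$ is a unit vector of $\Lambda$. This function is upper semicontinuous and finite at $\Pi_0$. By (\ref{star}) it equals $-\infty$ outside $\mathcal G^\circ$. Its maximum set is therefore a compact subset of $\mathcal G^\circ$, and lies in $\{|A|<R\}$ for some $R$. For small $\delta>0$, the maximum of $u+\delta|A|^2$ on the compact set $\{|A|\le R\}$ is attained at an interior point $\Pi_\delta$. Pass to a sequence $\delta\to0$ along which $\Pi_\delta$ converges.

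Near the limit, take bundle coordinates $(x,\Pi',A)$ and a holomorphic frame $e(x)$ of $\Lambda$. By Lemma \ref{ops}, the function $\log F(\Pi,e(x))=u+\log|e|$ is $(\ell-2)$-psh. Subtracting $\psi_\delta=\log|e|-\delta|A|^2$ from it, we get a finite local maximum at $\Pi_\delta$. On tangent vectors of the form $(\dot x,0,\dot A)$,
\[
-\Lv\psi_\delta\ \ge\ c|\dot x|^2+\delta\big(c|\dot A|^2-C|\dot x|^2\big),
\]
with $c,C>0$ independent of $\delta$. For small $\delta$, the number of negative eigenvalues of $\Lv\psi_\delta$ is thus at least
\[
\dim D+(r-1)(s-1)\ge(\ell-s)+(s-1)=\ell-1.
\]
This is a contradiction.
\end{proof}

By Lemmas \ref{closed} and \ref{split}, $S_t$ has no nonzero $(\ell-2)$-psh seminorm for all $t$ near $t_0$. By Lemma \ref{family}, we can therefore choose $t$ such that
\begin{equation}\label{good}
V_t\text{ is ample, and }S_t\text{ has no nonzero $(\ell-2)$-psh seminorm.}
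\end{equation}
Now take $\ell=n$ and $\rho=r$. Then $Y_t=(\PP^1)^n$ and $S_t=V_t^*$. Theorem \ref{thm1} follows from Lemma \ref{dual} with $E=V_t$ and $b=n-2$.

\section{Proof of Theorem \ref{thm2}}\label{sec2}

Put $e=\lfloor(n-r)/(r+1)\rfloor$ and $\ell=\rho=r+e$. Choose $t$ as in (\ref{good}), and set $b=\ell-2$. The bundle $S_t^*$ is a quotient of the pull-back of $V_t$, so it is nef. By (\ref{dim}), $Y_t$ has dimension $n_0=r+(r+1)e\le n$.

Let $G$ be the pull-back of $S_t^*$ to $Y_t\times\PP^{n-n_0}$. It is nef of rank $r$. A nonzero $b$-psh seminorm on $G^*$ would restrict to one on some slice $Y_t\times\{z\}$, so there is none. Lemma \ref{twist} now gives a projective manifold $Y$ of dimension $n$ and an ample bundle $E$ of rank $r$ such that $E^*$ has no nonzero $b$-psh seminorm. By Lemma \ref{dual}, no embedding of $Y$ with normal bundle $E$ has a complement that is $(r+b)$-convex with corners. Since $r+b=2r-2+e$, this proves Theorem \ref{thm2}.

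\section{Proof of Theorem \ref{thm3}}\label{sec3}

Let $E$ be the normal bundle. The manifold $Y$ is projective because $\det E$ is ample. Write $\pi:W=P(E)\to Y$ and $L=O_{P(E)}(1)$, and fix a Hermitian metric on $E$. A local holomorphic frame $e$ of $L^*\subset\pi^*E$ gives a fiber coordinate $\mu$ on $L$ and a function $\phi_0=\log|e|$. The form $\Lv\phi_0$ is globally defined, and it is positive on the fibers of $\pi$. A \emph{weight} on $L$ is a collection of local functions $\phi=\phi_0+w$, where $w:W\to[-\infty,\infty)$ is upper semicontinuous and not identically $-\infty$.

Call a function $u$ on $W$ \emph{$k$-admissible} if it is locally the maximum of finitely many smooth functions $v$ for which $\Lv(v-\phi_0)$ has at least $k$ positive eigenvalues. Our first lemma is a version of the computation in \cite{Sch,Fri}.

\begin{lemma}\label{transfer}
If a $k$-admissible function exists, then $Z\setminus Y$ is $(n+r-k)$-convex with corners. If $\Lv\phi_0$ has $k$ negative eigenvalues everywhere, then $Z\setminus Y$ is $(n+r-k)$-convex.
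\end{lemma}

\begin{proof}
Let $u$ be $k$-admissible; in the second case take $u=0$. On $E\setminus Y$ define $\varphi_0(\lambda e)=\exp(u-\phi_0-\log|\lambda|)$. Locally this is a maximum of functions $\exp\psi$, where $\psi=v-\phi_0-\log|\lambda|$. The form $\Lv\exp\psi=(\Lv\psi+|\partial\psi|^2)\exp\psi$ has at least $k+1$ positive eigenvalues.

Let $\iota$ be a diffeomorphism from a neighborhood of $Y$ in $Z$ to one in $E$, inducing the identity on $Y$ and on the normal bundle. Put $\varphi=\varphi_0\circ\iota$. In a chart $(x,v)$ with $Y=\{v=0\}$, let $d_t(x,v)=(x,tv)$ for $t>0$. Then $t\,\varphi\circ d_t=\varphi_0\circ(d_t^{-1}\iota\, d_t)$, and $d_t^{-1}\iota\,d_t$ tends to the identity in $C^2$ on compact sets as $t\to0$. Apply this near $\{|v|=1\}$ in finitely many charts. We find that, close to $Y$, the function $\varphi$ is locally a maximum of finitely many functions with $k+1$ positive Levi eigenvalues. It tends to infinity at $Y$, so a cutoff turns it into the required exhaustion. It is smooth when $u=0$.
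\end{proof}

By \cite[Theorem 1.10]{LZZ}, an ample bundle on a compact Hermitian manifold has a Hermitian metric with positive mean curvature. For such a metric on $E$, the form $\Lv\phi_0$ is negative in some horizontal direction at each point of $W$. Lemma \ref{transfer} then gives the second assertion of Theorem \ref{thm3}. We turn to the first.

\begin{lemma}\label{perron}
Let $1\le k\le\dim W$. Either there is a $k$-admissible function, or $L$ has a $(k-1)$-psh weight.
\end{lemma}

\begin{proof}
Assume there is no $k$-admissible function. Fix a Hermitian metric on $W$. For smooth $v$, let $\lambda(v)$ be the $k$-th largest eigenvalue of $\Lv(v-\phi_0)$. For $\delta>0$, let $\mathcal F_\delta$ consist of the functions on $W$ that are locally maxima of finitely many smooth $v$ with $\lambda(v)>\delta v$. This family contains all sufficiently negative constants and is closed under finite maxima. Evaluating at a maximum point shows that its members are bounded above by $\max\lambda(0)/\delta$. So $U_\delta=\sup\mathcal F_\delta$ is finite and lower semicontinuous.

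If $U_\delta>0$ everywhere, compactness gives a positive member of $\mathcal F_\delta$, and this member is $k$-admissible. Hence $m_\delta=\min U_\delta\le0$.

Suppose that $\psi$ is smooth and $U_\delta-\psi$ has a local minimum at $p$. We claim that $\lambda(\psi)(p)\le\delta U_\delta(p)$. Assume not, and normalize $\psi(p)=U_\delta(p)$. For suitable small $\eta,\eta'>0$, the function $\psi'=\psi+\eta-\eta'|z-p|^2$ satisfies $\lambda(\psi')>\delta\psi'$ on a small closed ball around $p$, and $\psi'<U_\delta$ on its boundary. By compactness, some $u\in\mathcal F_\delta$ exceeds $\psi'$ on the boundary. Replace $u$ by $\max(u,\psi')$ inside the ball. The result lies in $\mathcal F_\delta$ and exceeds $U_\delta$ at $p$. This is absurd, and the claim follows.

Put $w_\delta=m_\delta-U_\delta$, so that $\max w_\delta=0$. By the claim, at a local maximum of $w_\delta-\psi$ we have $\lambda(-\psi)\le-\delta w_\delta$. Let $w$ be the upper limit of $w_{1/j}$; its maximum is $0$. By (\ref{stab}), $\lambda(-\psi)\le0$ at every finite strict local maximum of $w-\psi$. This says that $\Lv(\phi_0+\psi)$ has at most $k-1$ negative eigenvalues there. Thus $\phi_0+w$ is $(k-1)$-psh.
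\end{proof}

For a coherent sheaf $\mathcal F$ on $W$, let $\hat{\mathcal F}$ be its analytic pull-back to the total space of $L$. This operation is exact. We identify $W$ with the zero section. The cohomology of a sheaf on a locally closed subset will mean that of its topological restriction. So $H^i(W,\hat{\mathcal F})$ is the cohomology of germs along $W$. The next lemma is an analytic counterpart of Hartshorne's finiteness theorem.

\begin{lemma}\label{finite}
If $E$ is ample, then $H^i(W,\hat{\mathcal F})$ is finite dimensional for $i\ge r$.
\end{lemma}

\begin{proof}
First let $\mathcal F$ be the pull-back of a line bundle on $Y$. Let $\mathcal T$ be the total space of $\pi^*E^*$. The surjection $\pi^*E^*\to L$ is a submersion $\mathcal T\to L$ of relative dimension $r-1$, and it is the identity on $W$. By the relative Poincar\'e lemma, $\hat{\mathcal F}|_W$ is resolved by the restrictions to $W$ of the sheaves
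\[
\mathcal A^j=\Omega^j_{\mathcal T/L}\otimes\mathcal F,\qquad 0\le j\le r-1.
\]
Here $\Omega^j_{\mathcal T/L}$ is the pull-back of $\bigwedge^jQ$, where $Q=\pi^*E/L^*$.

The projection $h:\mathcal T\to E^*$ is a $\PP^{r-1}$-bundle with $h^{-1}(Y)=W$. By Bott's formula, $\bigwedge^jQ$ has no higher cohomology on $\PP^{r-1}$. Hence $H^i(W,\mathcal A^j)=H^i(Y,h_*\mathcal A^j)$. Since $E$ is ample, the zero section of $E^*$ can be blown down to a point \cite{Gra}. For $i\ge1$, the last group is the stalk of a higher direct image under the blow-down. That direct image is coherent and supported at the point, so the group is finite dimensional. As the resolution has length $r-1$, the lemma holds for this $\mathcal F$.

The sheaf $\widehat{L^{-j}}$ is the $j$-th power of the ideal of $W$. So $\widehat{L^{-j}\otimes\mathcal F}$ is a subsheaf of $\hat{\mathcal F}$ with a compactly supported coherent quotient, and the lemma holds for $L^{-j}\otimes\mathcal F$, $j\ge0$. Every coherent sheaf on $W$ is a quotient of a sum of such line bundles. The general case follows by descending induction on $i$, since all the groups vanish for $i>2\dim W$.
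\end{proof}

Say that a function is of \emph{type $r$} if it is a decreasing limit of smooth functions whose Levi forms have at least $r$ nonnegative eigenvalues everywhere.

\begin{lemma}\label{bump}
On a ball $B$, let $u$ be of type $r$, and let $\tau_1\le\tau_2$ be smooth and plurisubharmonic. Put
\[
C=\{(z,\mu)\in B\times\C^*:\ u+\tau_1<\log|\mu|\le u+\tau_2\}.
\]
Then $H^i_c(C,O_{B\times\C^*})=0$ for $i\le r$.
\end{lemma}

\begin{proof}
For $a=1,2$, let $g_a=u+\tau_a-\log|\mu|$ and $D_a=\{g_a<0\}\subset B\times\C^*$. These sets are open, and $C=D_1\setminus D_2$. By the long exact sequence, it suffices to prove
\begin{equation}\label{two}
H^i_c(D_a,O)=0\ \text{ for }i\le r,\qquad H_c^{r+1}(D_2,O)\to H_c^{r+1}(D_1,O)\ \text{ is injective}.
\end{equation}
Compactly supported cohomology commutes with increasing unions of open sets, so we may assume that $u$ is smooth with $r$ nonnegative Levi eigenvalues. Adding the $\mu$-direction, we get at each point a space of dimension $r+1$ on which $\Lv g_1$ and $\Lv g_2$ are both nonnegative.

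Let $\sigma\ge0$ be a smooth strictly plurisubharmonic exhaustion of $B\times\C^*$. Fact (B), applied to $\sigma-1/g_a$, gives the first part of (\ref{two}). Next let $R\subset D_2$ be compact, and choose $\eta>0$ with $g_2<-\eta$ on $R$. The function
\[
\Psi=\sigma-1/g_1+\exp\big(j(g_2+\eta)\big)
\]
is an exhaustion of $D_1$ with $r+1$ positive Levi eigenvalues. For large $j$ there is $c$ with $R\subset\{\Psi<c\}\subset D_2$. So every class in $H_c^{r+1}(D_2,O)$ comes from such a sublevel set, and (B) gives the injectivity.
\end{proof}

\begin{lemma}\label{noweight}
If $E$ is ample, then $L$ has no weight that is locally of the form $u+\tau$, with $u$ of type $r$ and $\tau$ smooth and strictly plurisubharmonic.
\end{lemma}

\begin{proof}
Let $\phi$ be such a weight. For a smooth function $\chi$ on $W$, let $K_\chi\subset L$ be the compact set $\{|\mu|\le\exp(\phi+\chi)\}$, and put $K=K_0$. We first use the bumping method of \cite{AG} to show that, for every vector bundle $P$ on $W$,
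\begin{equation}\label{shell}
H^i_c(K\setminus W,\hat P)=0\quad\text{for }i\le r.
\end{equation}
Cover $W$ by finitely many balls, near whose closures $P$ and $L$ are trivial and $\phi=u+\tau$. Let $\chi_1,\dots,\chi_l$ be a subordinate partition of unity. Choose $t>0$ so small that all the functions $\tau+t(\chi_1+\cdots+\chi_j)$ are plurisubharmonic on each ball. For every constant $c$, each successive difference in the chain
\[
K_c\subset K_{c+t\chi_1}\subset K_{c+t(\chi_1+\chi_2)}\subset\cdots\subset K_{c+t}
\]
is a set $C$ as in Lemma \ref{bump}. Long exact sequences give $H^i_c(K\setminus K_{-jt},\hat P)=0$ for $i\le r$ and all $j\ge1$. The sets $K\setminus K_{-jt}$ are open in $K$ and increase to $K\setminus W$. This proves (\ref{shell}).

Choose $p\in W$ with $\phi(p)>-\infty$. Let $\C_p$ be the skyscraper sheaf at $p$, and take an exact sequence
\[
0\to\mathcal F\to P_{r-1}\to\cdots\to P_0\to\C_p\to0
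\]
with $P_j$ locally free. Let $\hat P^\bullet$ be the complex that has $\hat P_j$ in degree $-j$. By (\ref{shell}), $H_c^{1+j}(K\setminus W,\hat P_j)=0$ for $0\le j\le r-1$. Hence $\mathbb H^1_c(K\setminus W,\hat P^\bullet)=0$, and the restriction $\mathbb H^0(K,\hat P^\bullet)\to\mathbb H^0(W,\hat P^\bullet)$ is onto. We also have an exact sequence
\[
\mathbb H^0(W,\hat P^\bullet)\to H^0(W,\hat\C_p)\to H^r(W,\hat{\mathcal F}),
\]
whose last term is finite dimensional by Lemma \ref{finite}. Consequently, the image of $H^0(K,\hat\C_p)\to H^0(W,\hat\C_p)$ has finite codimension.

But $\hat\C_p$ is the structure sheaf of the line $L_p$. The map in question sends a function holomorphic near the disc $\{|\mu|\le\exp\phi(p)\}$ to its germ at $0$. The germs $1/(\mu-a)$ with $0<|a|<\exp\phi(p)$ are linearly independent modulo its image. This is a contradiction.
\end{proof}

We can now finish the proof. Let $k=\lceil n/r\rceil$. Then $kr\le n+r-1=\dim W$, so $\lfloor\dim W/k\rfloor\ge r$. By Lemmas \ref{transfer} and \ref{perron}, we only have to exclude a $(k-1)$-psh weight $\phi$ on $L$. By (A), such a weight is locally of type $r$.

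Choose an ample line bundle $H$ on $Y$, and $m$ such that $E\langle-H/m\rangle$ is ample. Take a Bloch--Gieseker cover $f:Y'\to Y$ with $M^m\simeq f^*H$. Then $E'=f^*E\otimes M^*$ is ample. The manifold $P(E')$ is finite over $W$, and $O_{P(E')}(1)$ is the tensor product of the pull-backs of $L$ and $M$. Let $\phi_M$ denote the local potentials of a positively curved metric on $M$. Omitting pull-backs from the notation, consider the weight
\[
(1-\varepsilon)\phi+(\varepsilon\phi_0+\phi_M)
\]
on $O_{P(E')}(1)$. The first term is locally of type $r$, because pulling back a smooth function does not increase its number of negative Levi eigenvalues. The second term is strictly plurisubharmonic for small $\varepsilon>0$. This contradicts Lemma \ref{noweight} for $E'$, and Theorem \ref{thm3} is proved.

\section{Examples}\label{secex}

\begin{example}
Take $r=2$ and $\ell=\rho=3$. Then $Y_t$ is a $\PP^2$-bundle over $(\PP^1)^3$. Section \ref{sec2} gives an ample bundle $E$ of rank two on a finite cover $Y$ of this fivefold. In the sevenfold $Z=P(E\oplus O)$, the complement of $Y$ is not $3$-convex with corners. It is $4$-convex with corners by Theorem \ref{thm3}. So $q_c(5,2)=4$. More generally, for $q\ge2$, the choice $\ell=\rho=q$ gives a submanifold of codimension two in a projective manifold of dimension $3q-2$ that has ample normal bundle and a complement that is not $q$-convex.
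\end{example}

\begin{example}
For $r\ge3$ and large $n$, the lower bound in Corollary \ref{cor} can be improved by choosing the embedding. Let $b=\lfloor(n-2)/3\rfloor$. By Section \ref{sec2}, there is an ample bundle $E_0$ of rank two on an $n$-fold $Y$ such that $E_0^*$ has no nonzero $b$-psh seminorm. Let $H$ be an ample line bundle, and put $E=E_0\oplus H^{\oplus(r-2)}$ and $Z=P(E\oplus O)$.

Suppose $Z\setminus Y$ is $(r+b)$-convex with corners. The total space of $E$ is a neighborhood of $Y$ in $Z$, so the charts in the proof of Lemma \ref{dual} can be taken linear along the fibers. Then (\ref{polar}) is already a globally defined $b$-psh norm on $E^*$, without any passage to the limit. Its restriction to $E_0^*$ is nonzero, which is impossible. Therefore
\[
q_c(n,r)\ge r+1+\Big\lfloor\frac{n-2}{3}\Big\rfloor\qquad\text{for all }n,r\ge2.
\]
\end{example}

\begin{thebibliography}{LZZ}

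\bibitem[AG]{AG} A. Andreotti and H. Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France \textbf{90} (1962), 193--259.

\bibitem[Bar]{Bar} W. Barth, \emph{Der Abstand von einer algebraischen Mannigfaltigkeit im komplex-projektiven Raum}, Math. Ann. \textbf{187} (1970), 150--162.

\bibitem[Bun]{Bun} L. Bungart, \emph{Piecewise smooth approximations to $q$-plurisubharmonic functions}, Pacific J. Math. \textbf{142} (1990), 227--244.

\bibitem[CIL]{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Pseudoconvex-concave duality and regularization of currents}, in Several Complex Variables, MSRI Publ. 37, Cambridge Univ. Press, 1999, 233--271.

\bibitem[DF]{DF} K. Diederich and J. E. Forn\ae ss, \emph{Smoothing $q$-convex functions and vanishing theorems}, Invent. Math. \textbf{82} (1985), 291--305.

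\bibitem[DX]{DX} Y.-H. Du and S.-Y. Xie, \emph{Ample vector bundles without Griffiths-semipositive metrics}, arXiv:2609.26504.

\bibitem[Fri]{Fri} K. Fritzsche, \emph{$q$-konvexe Restmengen in kompakten komplexen Mannigfaltigkeiten}, Math. Ann. \textbf{221} (1976), 251--273.

\bibitem[Gie]{Gie} D. Gieseker, \emph{$p$-ample bundles and their Chern classes}, Nagoya Math. J. \textbf{43} (1971), 91--116.

\bibitem[Gra]{Gra} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem[Har]{Har} R. Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LW]{LW} K. Liu and X. Wan, \emph{Stable ample vector bundles without semipositive Kobayashi curvature}, arXiv:2609.37309.

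\bibitem[LZZ]{LZZ} C. Li, C. Zhang and X. Zhang, \emph{Mean curvature positivity and rational connectedness}, arXiv:2112.00488.

\bibitem[OAI]{OAI} OpenAI, \emph{Ample rank-two bundles on the quadric surface without Griffiths-positive metrics}, preprint, 2026, github.com/openai/math.

\bibitem[Sch]{Sch} M. Schneider, \emph{\"Uber eine Vermutung von Hartshorne}, Math. Ann. \textbf{201} (1973), 221--229.

\bibitem[Slo]{Slo} Z. S\l odkowski, \emph{The Bremermann--Dirichlet problem for $q$-plurisubharmonic functions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{11} (1984), 303--326.

\bibitem[Som]{Som} A. J. Sommese, \emph{Concavity theorems}, Math. Ann. \textbf{235} (1978), 37--53.

\bibitem[Wu]{Wu} K.-R. Wu, \emph{Positively curved Finsler metrics on vector bundles II}, arXiv:2210.12645.

\end{thebibliography}

\end{document}
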